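\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lo}{\Lambda_{\ge 0}}

\begin{document}

\title[Heaviness without chain level products]{Heaviness and relative symplectic cohomology without chain level products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mak, Sun and Varolgunes proved that a compact subset of a closed symplectic manifold is heavy exactly when its relative symplectic cohomology over the Novikov field does not vanish. Their argument needs a chain level product on a completed complex. We give a short proof, valid for every idempotent, which uses instead the ordinary pair-of-pants product on Hamiltonian Floer cohomology.
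\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer theory offers two ways to certify that a compact subset $K$ of a closed symplectic manifold $(M,\omega)$ cannot be moved off itself by a Hamiltonian isotopy. One can show that $K$ is heavy in the sense of Entov--Polterovich \cite{EP06,EP09}, which is a condition on spectral invariants. Or one can show that $K$ is SH-visible, meaning that the relative symplectic cohomology $SH_M(K;\Lambda)$ of Varolgunes \cite{Var} is non-zero.

Tonkonog--Varolgunes \cite{TV} raised the problem of comparing the two. Dickstein--Ganor--Polterovich--Zapolsky \cite{DGPZ} asked a similar question for their notion of SH-heaviness. Partial answers under index boundedness assumptions appear in \cite{DGPZ,Sun}. The general result is the following theorem of Mak--Sun--Varolgunes, whose terms are recalled in Section \ref{s:prelim}.

\begin{theorem}[{\cite[Theorem 1.7 and Section 3]{MSV}}]\label{t:main}
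Let $K\subset M$ be compact, and let $a\in QH(M;\Lambda)$ be a non-zero idempotent.
\begin{enumerate}[label=(\Alph*)]
\item (Theorems \ref{t:one} and \ref{t:two}, Corollary \ref{c:unit}) $K$ is $a$-heavy if and only if it is SH-$a$-visible. In particular, $K$ is heavy if and only if $SH_M(K;\Lambda)\neq0$.
\item (Corollary \ref{c:B}) If $K$ is SH-heavy, then it is heavy.
\item (Corollary \ref{c:C}) If $K$ is $a$-superheavy, then it is SH-$a$-full.
\end{enumerate}
\end{theorem}

The hard implication is that an SH-$a$-visible set is $a$-heavy. In \cite{MSV} it is proved by summing a geometric series of chain level powers of an idempotent in a complete complex. No direct construction of a suitable product on the completed telescope was available, so the proof passes to the larger chain model of Abouzaid--Groman--Varolgunes \cite{AGV} and uses its framed $E_2$ structure and its comparison with the telescope. Recent work still quotes the theorem as resting on a chain level product, see for example \cite[Proposition 2.4]{JK}, and we know of no other proof.

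The purpose of this note is to remove that ingredient. We work in the direct limit
\[
R=\varinjlim HF(H_n;\Lo)
\]
of ordinary Floer cohomology groups over the Novikov \emph{ring}, before any completion and with the torsion retained. It carries the usual pair-of-pants product, and inverting $T$ turns it into $QH(M;\Lambda)$. If $K$ is not $a$-heavy, then $T^{-\epsilon}a$ lifts to some $x\in R$, with $\epsilon>0$. Idempotency gives a single relation $T^rx=T^{r+\epsilon}x\cdot x$. Multiplying it repeatedly by $x$ produces classes with
\[
T^rx=y_0=T^\epsilon y_1,\qquad y_1=T^\epsilon y_2,\qquad y_2=T^\epsilon y_3,\qquad\ldots
\]
and a class which starts such a sequence dies in the completion. Here the primitives may be chosen arbitrarily: they are defined over $\Lo$, and this alone makes the resulting series converge. So chains never have to be multiplied. The converse implication comes from one long exact sequence in the same setting.

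\begin{remark}
The idea of iterating the idempotent relation is due to \cite[Lemma 3.1]{MSV}, which points in turn to \cite[Section 1.6.2]{BSV}. Our contribution is to carry out the iteration in $R$. Lemma \ref{l:alg} is standard algebra; its second part is a form of Nakayama's lemma for derived complete modules, compare \cite[Tag 091N]{Stacks}. The product on $R$ is also a standard construction, compare \cite{Gro,TV}. We deduce (B) and (C) from (A) essentially as in \cite{MSV}, except that (B) needs no approximation argument.
\end{remark}

The equivalence in (A) for general $a$ uses only Hamiltonian Floer theory and the definition of $SH_M(K;\Lambda)$. As in \cite{MSV}, we quote the existence of the unit \cite{TV} to restate the case $a=1$, and the Mayer--Vietoris sequence \cite{Var} to deduce (B). No result of \cite{MSV} or \cite{AGV} is used.

\section{Preliminary}\label{s:prelim}

We adopt the conventions of \cite{Var,MSV}. The Novikov ring and field are
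\[
\Lo=\Big\{\sum_{i\ge0} a_iT^{\lambda_i}\ \Big|\ a_i\in\QQ,\ \lambda_i\in\RR_{\ge0},\ \lambda_i\to+\infty\Big\},\qquad \Lambda=\Lo[T^{-1}].
\]
Tensor products are over $\Lo$. For a $\Lo$-module $N$, the kernel of $N\to N\otimes\Lambda$ consists of the elements killed by some power of $T$. The product of $QH(M;\Lambda)$ is written $*$, and $a$ always denotes a non-zero idempotent.

As in those papers, on a general $M$ the counts of Floer solutions are defined by virtual techniques, and almost complex structures are left out of the notation.

\subsection{Spectral invariants}

For a non-degenerate Hamiltonian $H\colon M\times S^1\to\RR$, let $CF(H)$ be the free $\Lo$-module on its contractible one-periodic orbits, and let $HF(H)$ be its Floer cohomology. Every Floer solution $u$ is counted with weight $T^{E_{top}(u)}$, where
\[
E_{top}(u)=\int u^*\omega+\int_{\gamma_{out}}H_{out}\,dt-\sum_{\text{inputs}}\int_{\gamma_{in}}H_{in}\,dt .
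\]
If $H\le H'$, a monotone homotopy gives a continuation chain map $CF(H)\to CF(H')$. The PSS isomorphisms $QH(M;\Lambda)\cong HF(H)\otimes\Lambda$ of \cite{PSS} commute with continuation maps. Write
\[
\rho_H\colon HF(H)\to HF(H)\otimes\Lambda\cong QH(M;\Lambda).
\]
The spectral invariant is the supremum of the valuations of the cycles representing $a$, that is,
\begin{equation}\label{e:c}
c(a;H)=\sup\{r\in\RR\mid T^{-r}a\in\operatorname{im}\rho_H\}.
\end{equation}
It extends continuously to all Hamiltonians, is monotone in $H$, and satisfies $c(a;H+\lambda)=c(a;H)+\lambda$ for constants $\lambda$. Since $a*a=a$, the triangle inequality says that $k\mapsto c(a;kf)$ is superadditive for $f\in C^\infty(M)$; see \cite{Oh,EP06}. Hence
\begin{equation}\label{e:mu}
\mu(a;f):=\lim_{k\to\infty}\frac{c(a;kf)}{k}\ \ge\ c(a;f).
\end{equation}

\subsection{Heaviness and superheaviness}

\begin{definition}[\cite{EP09}, with the signs of \cite{MSV}]
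A compact set $K$ is \emph{$a$-heavy} if $\mu(a;f)\le\max_Kf$ for every $f\in C^\infty(M)$. It is \emph{$a$-superheavy} if $\mu(a;f)\ge\min_Kf$ for every $f\in C^\infty(M)$.
\end{definition}

Here and below the prefix $a$ is dropped when $a=1$.

\subsection{Relative symplectic cohomology}

Fix non-degenerate Hamiltonians $H_1\le H_2\le\cdots$ which are negative on $K\times S^1$, and which converge pointwise to $0$ on $K$ and to $+\infty$ off $K$. Fix also monotone homotopies between consecutive terms. Two elementary facts will be useful.
\begin{enumerate}[label=(\roman*)]
\item Each $f\in C^\infty(M)$ with $f|_K<0$ satisfies $f\le H_n$ for all large $n$. Indeed, the increasing open sets $\{H_n>f\}$ cover the compact space $M\times S^1$.
\item Each $H_n$ satisfies $H_n\le f$ for some $f\in C^\infty(M)$ with $f|_K<0$. Take a smooth function slightly above $\max_tH_n(\cdot,t)$.
\end{enumerate}

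Let $C$ be the mapping telescope of $CF(H_1)\to CF(H_2)\to\cdots$, and let $\widehat C=\varprojlim_rC/T^rC$ be its completion. Following \cite{Var}, set
\[
SH_M(K;\Lambda)=H(\widehat C)\otimes\Lambda .
\]
All we need to know about the telescope is that it is a complex of free $\Lo$-modules with cohomology
\[
R:=H(C)=\varinjlim HF(H_n).
\]
There are two natural maps out of $R$,
\[
\rho=\varinjlim\rho_{H_n}\colon R\to QH(M;\Lambda)\qquad\text{and}\qquad\kappa\colon R\to H(\widehat C).
\]
Tensor products commute with direct limits, so $\rho$ induces an isomorphism $R\otimes\Lambda\cong QH(M;\Lambda)$. In particular, each element of $\ker\rho$ is killed by a power of $T$. The canonical map $PSS_K\colon QH(M;\Lambda)\to SH_M(K;\Lambda)$ is $\kappa\otimes\Lambda$ under this identification:
\begin{equation}\label{e:PSS}
PSS_K(\rho(y))=\kappa(y)\otimes1\qquad\text{for } y\in R.
\end{equation}

\begin{definition}[\cite{TV,MSV}]
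$K$ is \emph{SH-$a$-visible} if $PSS_K(a)\ne0$. It is \emph{SH-$a$-full} if no compact subset of $M-K$ is SH-$a$-visible.
\end{definition}

The following two known properties enter only in Corollaries \ref{c:unit} and \ref{c:B}.

\begin{theorem}\label{t:known}\leavevmode
\begin{enumerate}
\item (\cite{TV}, see also \cite[Section 1.3]{DGPZ}) $SH_M(K;\Lambda)$ is a unital algebra with unit $PSS_K(1)$.
\item (\cite{Var}) For compact domains $D,D'\subset M$ with disjoint boundaries there is an exact sequence
\[
SH^{*-1}_M(D\cap D';\Lambda)\to SH^*_M(D\cup D';\Lambda)\to SH^*_M(D;\Lambda)\oplus SH^*_M(D';\Lambda),
\]
whose second arrow is given by the restriction maps.\qed
\end{enumerate}
\end{theorem}

Heaviness can be read off from $\rho$.

\begin{lemma}\label{l:crit}
$K$ fails to be $a$-heavy if and only if $T^{-\epsilon}a\in\rho(R)$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
By \eqref{e:c}, the second condition says that $c(a;H_n)>0$ for some $n$. If this holds, take $f\ge H_n$ as in (ii). Then $\mu(a;f)\ge c(a;f)>0>\max_Kf$ by \eqref{e:mu}, so $K$ is not $a$-heavy.

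Conversely, suppose that $\max_Kf<\mu(a;f)$. After adding a constant to $f$ we have $\max_Kf<0<\mu(a;f)$. Choose $k$ with $c(a;kf)>0$, and use (i) to choose $n$ with $kf\le H_n$. Then $c(a;H_n)>0$.
\end{proof}

\subsection{Symplectic ideal-valued quasi-measures}

\begin{definition}[\cite{DGPZ}]
$K$ is \emph{SH-heavy} if the ideal
\[
\tau(K)=\bigcap_{U\supset K\text{ open}}\ker\big(SH_M(M;\Lambda)\to SH_M(M-U;\Lambda)\big)
\]
is non-zero, where the arrows are restriction maps.
\end{definition}

\subsection{Cohomology level product structure}

We use the following classical properties of Floer theory on a pair of pants \cite{PSS}. A Floer datum defines a chain map over $\Lambda$, and a path of data defines a chain homotopy. Gluing a continuation cylinder to an end corresponds, up to homotopy, to composing with its continuation map. Under the PSS isomorphisms, the induced operation is the quantum product.

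These maps and homotopies are defined over $\Lo$ whenever the solutions involved have $E_{top}\ge0$. The next proof records the usual way to arrange this.

\begin{proposition}\label{p:prod}
There is a $\Lo$-bilinear product on $R$ such that $\rho(x\cdot y)=\rho(x)*\rho(y)$.
\end{proposition}

\begin{proof}
Let $P$ be the double cover of the cylinder $\RR_s\times S^1_t$ branched at one point, with two input ends over $s=-\infty$ and one output end over $s=+\infty$. Let $\beta$ be the pullback of $dt$. This form is closed, and in standard coordinates on the ends it equals $dt$ on the inputs and $2\,dt$ on the output.

A \emph{datum of type $(n,m)$} is a smooth function $G\colon M\times P\to\RR$ which equals $H_n$ far out on both inputs, equals $H_m/2$ far out on the output, and satisfies $d_PG\wedge\beta\ge0$ everywhere. For a solution of $(du-X_G\otimes\beta)^{0,1}=0$, Stokes' theorem gives
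\[
E_{top}(u)=\frac12\int_P|du-X_G\otimes\beta|^2+\int_P(d_PG\wedge\beta)(u)\ \ge\ 0.
\]
So $G$ defines a map $p_{n,m}\colon HF(H_n)\otimes HF(H_n)\to HF(H_m)$ over $\Lo$.

For each $n$, such data exist for all large $m$. Indeed, (ii) and (i) provide $f\in C^\infty(M)$ with $H_n\le f$ and $2f\le H_m$. Let $G$ increase in $s$ from $H_n$ to $f$ along the inputs, equal $f$ on the middle part of $P$, and increase from $f$ to $H_m/2$ along the output.

The data of a given type form a convex set, so $p_{n,m}$ does not depend on $G$. Gluing a monotone homotopy to both inputs, or to the output, turns a datum into another datum. Hence the maps $p_{n,m}$ commute with continuation maps, and they define a product on the direct limit $R$. After inverting $T$ it is the quantum product.
\end{proof}

We will not need this product to be associative, commutative or unital.

\section{Proof of results}

\subsection{An algebraic lemma}

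\begin{lemma}\label{l:alg}
Let $(C,\delta)$ be a complex of free $\Lo$-modules, and let $\kappa\colon H(C)\to H(\widehat C)$ be the natural map.
\begin{enumerate}
\item If $\kappa(y)=0$, then $y\in T^rH(C)$ for every $r>0$.
\item If $\epsilon>0$ and $y_0,y_1,\ldots\in H(C)$ satisfy $y_n=T^\epsilon y_{n+1}$ for all $n$, then $\kappa(y_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $C\to C/T^rC$ factors through $\widehat C$, so $y$ maps to zero in $H(C/T^rC)$. Now use the long exact sequence of
\[
0\to C\xrightarrow{\ T^r\ }C\to C/T^rC\to0 .
\]

(2) Choose cycles $z_n\in C$ representing $y_n$, and chains $w_n\in C$ with $\delta w_n=z_n-T^\epsilon z_{n+1}$. The series $w=\sum_{n\ge0}T^{n\epsilon}w_n$ converges in $\widehat C$, and
\[
\delta w=\lim_{N\to\infty}\big(z_0-T^{N\epsilon}z_N\big)=z_0.\qedhere
\]
\end{proof}

\subsection{Heaviness}

We begin with the implication for which \cite{MSV} uses \cite{AGV}.

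\begin{theorem}\label{t:one}
If $K$ is not $a$-heavy, then $PSS_K(a)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:crit} there are $\epsilon>0$ and $x\in R$ with $\rho(x)=T^{-\epsilon}a$. By Proposition \ref{p:prod},
\[
\rho(T^\epsilon x\cdot x)=T^{-\epsilon}a*a=\rho(x).
\]
Hence $x-T^\epsilon x\cdot x$ is killed by $T^r$ for some $r\ge0$. Define
\[
y_0=T^rx,\qquad y_{n+1}=x\cdot y_n .
\]
The choice of $r$ says that $y_0=T^\epsilon y_1$. Multiplying on the left by $x$ repeatedly gives $y_n=T^\epsilon y_{n+1}$ for all $n$. So $\kappa(y_0)=0$ by Lemma \ref{l:alg}(2). Since $\rho(y_0)=T^{r-\epsilon}a$, equation \eqref{e:PSS} gives $PSS_K(a)=0$.
\end{proof}

\begin{theorem}\label{t:two}
If $PSS_K(a)=0$, then $K$ is not $a$-heavy.
\end{theorem}

\begin{proof}
Choose $y\in R$ and $r\ge0$ with $\rho(y)=T^ra$. By \eqref{e:PSS}, some power of $T$ kills $\kappa(y)$. Multiplying $y$ by this power and increasing $r$ accordingly, we may assume that $\kappa(y)=0$. Lemma \ref{l:alg}(1) then gives $x\in R$ with $y=T^{r+1}x$. Thus $\rho(x)=T^{-1}a$, and Lemma \ref{l:crit} applies.
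\end{proof}

A unital algebra is zero exactly when its unit is zero. So Theorem \ref{t:known}(1) and the case $a=1$ of the last two theorems complete the proof of (A).

\begin{corollary}\label{c:unit}
$K$ is heavy if and only if $SH_M(K;\Lambda)\ne0$.\qed
\end{corollary}

\begin{corollary}\label{c:B}
An SH-heavy compact set is heavy.
\end{corollary}

\begin{proof}
Suppose that $K$ is not heavy. Choose $f\in C^\infty(M)$ and regular values $s,t$ of $f$ with
\[
\max_Kf<s<t<\mu(1;f).
\]
The domains $D=\{f\le t\}$ and $D'=\{f\ge s\}$ cover $M$ and have disjoint boundaries. The function $f$ itself shows that neither $D$ nor $D\cap D'$ is heavy. By Corollary \ref{c:unit}, both have vanishing relative symplectic cohomology over $\Lambda$. By Theorem \ref{t:known}(2), the restriction $SH_M(M;\Lambda)\to SH_M(D';\Lambda)$ is therefore injective. Since $M-D'$ is an open neighborhood of $K$, we get $\tau(K)=0$.
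\end{proof}

\subsection{Superheaviness}

\begin{corollary}\label{c:C}
An $a$-superheavy compact set is SH-$a$-full.
\end{corollary}

\begin{proof}
Let $K$ be $a$-superheavy and let $K'\subset M-K$ be compact. Take $f\in C^\infty(M)$ equal to $1$ on $K$ and to $0$ on $K'$. Then $\mu(a;f)\ge1>\max_{K'}f$, so $K'$ is not $a$-heavy. Theorem \ref{t:one} gives $PSS_{K'}(a)=0$.
\end{proof}

This finishes the proof of Theorem \ref{t:main}.

\end{document}
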